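\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\title{Unitons, elliptic systems and holomorphic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\mcv}{\mathbf{H}}
\newcommand{\Will}{\mathcal{W}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\section{Introduction}

Harmonic maps of surfaces into symmetric spaces are the first of a
hierarchy of elliptic integrable systems introduced by Terng
\cite{Ter08}.  The second contains the Hamiltonian stationary
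Lagrangian surfaces of H\'elein--Romon \cite{HelRom02}.
Burstall--Khemar \cite{BurKhe09} identified its solutions as
vertically harmonic twistor lifts and showed that, in a
$4$-dimensional real or complex space-form, these are the lifts of
surfaces with holomorphic mean curvature vector.  Khemar \cite{Khe12}
went on to interpret the rest of the hierarchy by means of connections
with torsion.  Surfaces with holomorphic mean curvature have been
studied in \cite{Boh10,CasUrb97,Has07,PolVla19}, but the integrable
theory has had little to say about their existence in higher genus.
In $\C P^2$, the only compact examples of genus at least two known to
us are minimal (as in \cite{EelWoo83,HelPedOuy26}), are twistor
holomorphic, or cover a torus.  Our aim is to solve this existence
problem in every conformal class.

We first show that the higher systems reduce to the first.  For the
unitary group, a solution of the $m$-th system of order $2m$ is the
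same thing as a harmonic map into a Grassmannian together with a chain
of $m-1$ unitons, and every elliptic system of a compact group embeds
in one of these.  For surfaces in $\C P^2$, the uniton exists
automatically and is unique.  Thus, twistor holomorphic surfaces
aside, surfaces with holomorphic mean curvature correspond bijectively
to \emph{arbitrary} full, non-holomorphic harmonic maps into $\C P^2$.
The correspondence involves no integration and so no period problem.
This opens the subject to the calculus of variations and leads to our
main result: \emph{every compact Riemann surface of positive genus
admits infinitely many non-congruent branched conformal immersions
into $\C P^2$ which have holomorphic mean curvature and are neither
minimal nor twistor holomorphic.}  We also find unbranched immersions
of this kind on a finite unramified cover of each such Riemann
surface.

\section{Elliptic systems and unitons}
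\label{sec:unitons}

Let $\Sigma$ be a connected Riemann surface and $\tau$ an automorphism
of a real Lie algebra $\g$ with $\tau^k=1$.  Write $\g_l\subset\g^\C$
for the $e^{2\pi il/k}$-eigenspace of $\tau$.  A solution of the
\emph{$m$-th elliptic $(\g,\tau)$-system} is a family of connections
\begin{equation}
\label{eq:terng}
\d+\sum_{|l|\leq m}\lambda^l u_l,\qquad
u_l\in\Omega^1_\Sigma\otimes\g_l,\quad u_{-l}=\overline{u_l},
\end{equation}
flat for all $\lambda\in\C^\times$, with $u_l$ of type $(1,0)$ for
$l>0$.  The system of \cite{BurKhe09} has $m=2$ and $k=4$.

We start with $\g=\mathfrak{u}(n)$ and $k=2m$.  Fix an orthogonal
decomposition $\C^n=\bigoplus_{r\in\Z/2m}U_r$, some of whose summands
may vanish, and let $\tau$ be conjugation by the map which is
$e^{\pi ir/m}$ on $U_r$.  Integrating \eqref{eq:terng} at $\lambda=1$
gives, locally, a map $F$ into $\mathrm{U}(n)$ and so an orthogonal
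splitting
\begin{equation*}
\Sigma\times\C^n=V_0\oplus\dots\oplus V_{2m-1},\qquad V_r=FU_r.
\end{equation*}
The splitting determines \eqref{eq:terng} up to gauge, and we take it
as our unknown.

Any such splitting decomposes the trivial connection as
\begin{equation*}
\d=D+\sum_{l=1}^{2m-1}(\beta_l-\beta_l^*),
\end{equation*}
where $D$ preserves each $V_r$ and $\beta_l$ is a $(1,0)$-form taking
each $V_r$ to $V_{r+l}$.  The splitting is a solution precisely when
\begin{equation}
\label{eq:lift}
\beta_l=0\qquad\text{for $m<l<2m$}
\end{equation}
and the connections
\begin{equation*}
\d_\lambda=D+\sum_{l=1}^{m}(\lambda^l\beta_l-\lambda^{-l}\beta_l^*)
\end{equation*}
are all flat.  The curvature of $\d_\lambda$ involves only the powers
$\lambda^l$ with $|l|\leq m$, and the coefficient of $\lambda^l$
shifts the index $r$ by $l$.  Given \eqref{eq:lift}, $\d_1=\d$ is
flat, so that the coefficients with $|l|<m$ vanish automatically.
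What remains is
\begin{equation}
\label{eq:vert}
\d^D\beta_m=0.
\end{equation}
For $m=2$, \eqref{eq:lift} says that the splitting is a twistor lift
and \eqref{eq:vert} that it is vertically harmonic
\cite[\S4]{BurKhe09}.

For $m=1$, we simply have a subbundle $E$, that is, a map into a
Grassmannian.  Here we write $\d=\nabla+\Phi-\Phi^*$, where $\nabla$
preserves $E$ and $E^\perp$ while the $(1,0)$-form $\Phi$ exchanges
them.  It is classical that $E$ is harmonic if and only if $\Phi$ is
holomorphic for $\nabla^{0,1}$ or, equivalently, the connections
$\nabla+\mu\Phi-\mu^{-1}\Phi^*$ are flat for all $\mu\in\C^\times$
\cite{BurWoo86,Uhl89}.  Following Uhlenbeck \cite{Uhl89}, a
\emph{uniton} for $E$ is a subbundle $W$ preserved by $\nabla^{0,1}$
and $\Phi$.  We always require, in addition, that
$W=(W\cap E)\oplus(W\cap E^\perp)$.

Now let $m$ be arbitrary and attach to a splitting its \emph{Gauss
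map} $E$ and a filtration $W_0\subset\dots\subset W_m$:
\begin{equation*}
E=V_m\oplus\dots\oplus V_{2m-1},\qquad
W_s=\bigoplus_{0\leq r<s}(V_r\oplus V_{r+m}).
\end{equation*}
These data are equivalent to the splitting, since $V_r$ and $V_{r+m}$
are the intersections of $W_{r+1}\cap W_r^\perp$ with $E^\perp$ and
$E$.

For $0\leq r<m$, say that $V_r$ and $V_{r+m}$ have \emph{level} $r$.
A component of $\nabla^{1,0}$ from level $r$ to level $r'$ shifts the
index by $r'-r$, and so is allowed by \eqref{eq:lift} exactly when
$r'\geq r$.  A component of $\Phi$ shifts it by $r'-r+m$, and so is
allowed exactly when $r'\leq r$.  Therefore \eqref{eq:lift} holds if
and only if $\nabla^{1,0}$ preserves each $W_s^\perp$ and $\Phi$
preserves each $W_s$.  As $\nabla$ is unitary, this says that each
$W_s$ is a uniton.

In this case, let $\Gamma_\lambda$ act as $\lambda^r$ at level $r$.
Conjugation by $\Gamma_\lambda$ removes the factor $\lambda^{r'-r}$
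from each component of $\d_\lambda$, leaving
\begin{equation}
\label{eq:gauge}
\Gamma_\lambda^{-1}\circ\d_\lambda\circ\Gamma_\lambda
=\nabla+\lambda^m\Phi-\lambda^{-m}\Phi^*.
\end{equation}
So the $\d_\lambda$ are flat if and only if $E$ is harmonic, and we
have proved:

\begin{thm}
\label{th:unitons}
A splitting which satisfies \eqref{eq:lift} solves the $m$-th elliptic
system if and only if its Gauss map is harmonic.

Moreover, solutions correspond bijectively to harmonic maps $E$ into a
Grassmannian equipped with a chain of unitons
$W_1\subset\dots\subset W_{m-1}$, of ranks prescribed by the $U_r$.
\end{thm}

\begin{rem}
The gauge $\Gamma_\lambda$ is the familiar device for changing the
grading of a loop algebra \cite[Chapter~8]{Kac90}.  When $\beta_m=0$,
$\Phi$ is nilpotent and we are in the setting of the twistor lifts
that Svensson--Wood \cite{SveWoo14} build from filtrations.  We shall
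be concerned with the opposite case.
\end{rem}

The unitary case contains all the others.  Indeed, let $G$ be a
compact Lie group with an automorphism $\tau$, $\tau^k=1$.  Take a
faithful unitary representation $U$ of $G\rtimes\Z/k$ and let $U_r$ be
the $e^{2\pi ir/k}$-eigenspace of the generator, so that
$\g_lU_r\subset U_{r+l}$.  Given $m$, choose $M\geq m$ with
$k\mid 2M$ and form the external direct sum
$\tilde U=\bigoplus_{r\in\Z/2M}U_r$.  For $\xi\in\g_l$, let
$\iota_l\xi$ map the $r$-th summand to the $(r+l)$-th by $\xi$.  Then
$\lambda^l\xi\mapsto\lambda^l\iota_l\xi$ is injective and respects
brackets and conjugation.  Hence \eqref{eq:terng} is flat if and only
if its image is, and the image has the form required by the $M$-th
system for $\tilde U$.  When $k=2m$, we may take $M=m$ and
$\tilde U=U$, so that nothing is altered at all.  Thus:

\begin{thm}
\label{th:general}
Every elliptic system of a compact group is a subsystem of one of
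those in Theorem~\ref{th:unitons}.

In particular, let $G/H$ be a compact $4$-symmetric space with $H$
fixed by $\tau$.  Then a twistor lift $j=FH:\Sigma\to G/H$ is
vertically harmonic if and only if $F(U_2\oplus U_3)$ is a harmonic
map into a Grassmannian of $U$.
\end{thm}

\section{The projective plane and holomorphic mean curvature}
\label{sec:plane}

Take $m=2$ and $n=3$ with $V_2=0$ and the other summands of rank one.
We write $\phi=V_0$ and $\psi=V_3$, so that $\psi$ is the Gauss map,
and view both as maps into $\C P^2$.  We identify
$T_\phi\C P^2$ with $\mathrm{Hom}(\phi,\phi^\perp)$, whose natural
norm gives the metric of holomorphic sectional curvature $4$.

Reversing the complex structure on $\mathrm{Hom}(\phi,\psi)$ turns our
splitting into a map $j$ into the twistor space $J_-(\C P^2)$.  A
conformal immersion $\phi$ has exactly one such lift satisfying
\eqref{eq:lift}.  By \cite[\S5]{BurKhe09}, this lift is a solution if
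and only if the mean curvature vector $\mcv$ is a holomorphic section
of the normal bundle, made complex by $j$.

Assume \eqref{eq:lift}.  In a holomorphic coordinate $z=x+iy$, we have
$\beta_1=(a+b)\d z$ and $\beta_2=(c+h)\d z$, where
\begin{equation*}
a:\phi\to V_1,\qquad b:\psi\to\phi,\qquad
c:V_1\to\psi,\qquad h:\psi\to V_1.
\end{equation*}
Thus $\d\phi=a\,\d z-b^*\d\bar z$ and $\phi$ induces the metric
$(|a|^2+|b|^2)|\d z|^2$.  The coefficient of $\lambda$ in the
curvature of $\d_\lambda$ gives, locally,
$|D_{\bar z}(a+b)|\leq C|a+b|$.  By Hartman--Wintner \cite{HarWin53},
$\phi$ is therefore constant or a branched conformal immersion, and in
the latter case it determines $j$.  By a \emph{surface with
holomorphic mean curvature} we shall mean a non-constant $\phi$
arising from a solution.

The components $c$ and $h$ have simple meanings.  First, $c=0$ says
that $\psi$ is holomorphic or, equivalently, that
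$\psi\subset\psi\oplus\phi$ is a holomorphic flag.  Then $\phi$ is
called \emph{twistor holomorphic}.  Second, the Levi-Civita connection
is torsion-free, so the covariant $\bar z$-derivative of $a$ equals
the covariant $z$-derivative of $-b^*$.  The former has
$\psi$-component $-h^*a$ and the latter has $V_1$-component $-hb^*$.
Hence
\begin{equation}
\label{eq:H}
\mcv=-2\,\frac{h^*a+hb^*}{|a|^2+|b|^2},\qquad
|\mcv|^2\,\d A=4|h|^2\,\d x\,\d y,
\end{equation}
and $\phi$ is minimal exactly when $h=0$.  Finally, the Hopf
differential of $\psi$ is, up to a constant factor,
\begin{equation}
\label{eq:q}
q=\half\trace\Phi^2=\trace(hc)\,\d z^2.
\end{equation}
Call a map into $\C P^2$ \emph{full} if its image lies in no
projective line.

\begin{thm}
\label{th:plane}
A conformal immersion $\phi:\Sigma\to\C P^2$ has holomorphic mean
curvature if and only if its Gauss map $\psi$ is harmonic.  Moreover,
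$\phi\mapsto\psi$ is a bijection between
\begin{enumerate}
\item surfaces with holomorphic mean curvature which are not twistor
holomorphic;
\item full harmonic maps $\Sigma\to\C P^2$ which are not holomorphic.
\end{enumerate}
The inverse is $\phi=\langle f,f_{\bar z}\rangle^\perp$, for $f$ a
local section of $\psi$, extended over the isolated points where these
vectors are dependent.  The surface $\phi$ is minimal if and only if
$\psi$ is conformal.
\end{thm}

\begin{proof}
The first assertion is a case of Theorem~\ref{th:unitons}.  Now let
$\psi$ be harmonic and not holomorphic.  By the same theorem,
solutions with Gauss map $\psi$ correspond to rank one unitons
$\phi\subset\psi^\perp$.  Since $\Phi$ takes $\psi^\perp$ to $\psi$,
these are the holomorphic line subbundles of $\psi^\perp$ killed by
$\Phi$.  But $\Phi_{|\psi^\perp}$ is holomorphic and, being minus the
adjoint of $\bar\partial\psi$, is not identically zero.  Its kernel
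therefore extends across its zeros to give exactly one such subbundle,
which is the one stated.

If $\phi$ is constant then $\psi$ lies in the line defined by
$\phi^\perp$.  Conversely, if $\psi$ lies in a line, our formula shows
that $\phi$ is constant.  Lastly, $c$ and $h$ are holomorphic by
\eqref{eq:vert} and $c\not\equiv0$, so \eqref{eq:q} shows that
$q\equiv0$ if and only if $h\equiv0$.
\end{proof}

\begin{rem}
For conformal $\psi$, this is the Gauss transform of minimal surfaces
found in Eells--Wood \cite{EelWoo83}.  The first assertion should also
be compared with the study of surfaces with harmonic twistor lift by
Castro--Urbano \cite{CasUrb97}.  What matters below is that
\emph{every} full non-conformal harmonic map occurs.  In genus one,
such maps are of finite type \cite{BurFerPed93} and are constructed in
\cite{McI95}, so the theorem yields all the corresponding tori.
\end{rem}

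For compact $\Sigma$, we measure the size of a surface by the Willmore
functional of Montiel--Urbano \cite{MonUrb02}.  In view of
\eqref{eq:H}, this is
\begin{equation}
\label{eq:W}
\Will(\phi)=\int_\Sigma(|\mcv|^2+2)\,\d A
=2\int_\Sigma(|a|^2+|b|^2+2|h|^2)\,\d x\,\d y.
\end{equation}

\begin{rem}
The K\"ahler form pulls back to $(|a|^2-|b|^2)\,\d x\,\d y$ under
$\phi$ and to $(|b|^2+|h|^2-|c|^2)\,\d x\,\d y$ under $\psi$.  So, for
any conformal immersion,
$\Will(\phi)=2\mathcal{E}(\psi)+2\pi(\deg\phi+\deg\psi)$, where
$\mathcal{E}(\psi)=\half\int|\d\psi|^2$.  Immersions with holomorphic
mean curvature are therefore stationary for $\Will$ under variations
through conformal immersions.
\end{rem}

\section{Compact surfaces}
\label{sec:compact}

We come to our main result.

\begin{thm}
\label{th:main}
Let $\Sigma$ be a compact Riemann surface of genus $g\geq1$.  Then
there are branched conformal immersions $\phi:\Sigma\to\C P^2$, with
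$\Will(\phi)$ arbitrarily large, which have holomorphic mean curvature
and are neither minimal nor twistor holomorphic.
\end{thm}

By \eqref{eq:W}, $\Will(\phi)\geq2\int|\partial\psi|^2$, where
$|\partial\psi|^2=(|b|^2+|h|^2)\,\d x\,\d y$.  In view of
Theorem~\ref{th:plane}, we must therefore find full, non-conformal
harmonic maps for which this integral is arbitrarily large.  We obtain
one by minimising energy in the totally geodesic
$\R P^2\subset\C P^2$ and then generate the rest from it.

\subsection{A harmonic map into $\R P^2$}

We use the following form of the theorem of Sacks--Uhlenbeck
\cite[\S\S4--5]{SacUhl81}.  Let $\mathcal{C}$ be a homotopy class of
maps from $\Sigma$ into a compact Riemannian manifold.  Then either
$\mathcal{E}$ has a smooth minimiser in $\mathcal{C}$, or there are a
harmonic map $u$ of $\Sigma$, acting on $\pi_1$ as $\mathcal{C}$ does,
and a non-constant harmonic $2$-sphere $v$ with
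$\mathcal{E}(u)+\mathcal{E}(v)\leq\inf_{\mathcal{C}}\mathcal{E}$.  Our
$\R P^2$ has curvature $1$, so that $\mathcal{E}(v)\geq4\pi$.  We
exclude the second alternative by inserting a sphere at a cost of less
than $4\pi$, an idea taken from the work of Brezis--Coron
\cite{BreCor83} and Jost \cite{Jos84} on the Dirichlet problem.

\begin{lemma}
\label{th:seed}
There is a non-conformal harmonic map $\Sigma\to\R P^2$ whose image
lies in no real projective line.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of real harmonic $1$-forms with periods
in $\pi\Z$, equipped with the $L^2$ norm.  Each $\eta\in\Lambda$ gives
a harmonic map
\begin{equation*}
u_\eta=\bigl[\cos\textstyle\int\eta:\sin\int\eta:0\bigr],\qquad
\mathcal{E}(u_\eta)=\half\|\eta\|^2,
\end{equation*}
and any harmonic map into a real line is congruent to one of these.
Let $\theta$ be a shortest non-zero vector of $\Lambda$.  Then
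$\theta\notin2\Lambda$, so $u_\theta$ induces a non-trivial
homomorphism $\sigma:\pi_1\Sigma\to\Z/2$, and $u_\eta$ induces
$\sigma$ exactly when $\eta\in\theta+2\Lambda$.  For such $\eta$, both
of $\half(\eta\pm\theta)$ lie in $\Lambda$ and their squared norms sum
to $\half(\|\eta\|^2+\|\theta\|^2)$.  Consequently,
\begin{equation}
\label{eq:short}
\|\eta\|>\|\theta\|\qquad
\text{for $\eta\in\theta+2\Lambda$ with $\eta\neq\pm\theta$.}
\end{equation}

We now build a second homotopy class inducing $\sigma$.  Near a point
where $\theta\neq0$, choose $z$ with $\theta=2\,\d x$.  In a suitable
stereographic coordinate, a local lift of $u_\theta$ to $S^2$ is
$f_0=\tan x$.  Let $\chi$ be a real cut-off function, supported in a
small disc and equal to $1$ near $z=0$.  For $\epsilon>0$, replace
$f_0$ on this disc by
\begin{equation*}
f_\epsilon=f_0+\epsilon\chi/z
\end{equation*}
to get a smooth map $u^\epsilon:\Sigma\to\R P^2$.  Since $f_\epsilon$
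has one simple pole and $f_0$ has none, their relative degree is $1$.

Maps inducing $\sigma$ lift, in two ways, to sections of the
$S^2$-bundle over $\Sigma$ whose monodromy is the antipodal map
composed with $\sigma$.  The primary obstruction to a homotopy between
two sections lies in $H^2(\Sigma;\Z_\sigma)\cong\Z/2$, where the
coefficients are twisted by $\sigma$ \cite[\S36]{Ste51}.  For the
lifts of $u^\epsilon$ and $u_\theta$ that agree off the disc, it is
the generator.  The two lifts of $u_\theta$ are homotopic through
rotations about the third axis.  Hence the homotopy class
$\mathcal{C}$ of $u^\epsilon$ does not contain $u_\theta$.

With $\rho(f)=4/(1+|f|^2)^2$, the energy of $f$ on the disc is its
signed area plus $2\int\rho(f)|f_{\bar z}|^2$.  Thus
\begin{equation*}
\mathcal{E}(u^\epsilon)-\mathcal{E}(u_\theta)
=4\pi+2\bigl(I(\epsilon)-I(0)\bigr),\qquad
I(\epsilon)=\int\rho(f_\epsilon)
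\bigl|\half\sec^2x+\epsilon\chi_{\bar z}/z\bigr|^2\,\d x\,\d y.
\end{equation*}
As $\rho$ is Lipschitz and $1/|z|$ is integrable, we may differentiate
under the integral:
\begin{align*}
I'(0)&=\re\int\frac{4\chi_{\bar z}\cos^2x-4\chi\sin x\cos x}{z}
\,\d x\,\d y\\
&=\re\int\frac{(4\chi\cos^2x)_{\bar z}}{z}\,\d x\,\d y=-4\pi.
\end{align*}
We conclude that
\begin{equation}
\label{eq:strict}
\inf_{\mathcal{C}}\mathcal{E}<\mathcal{E}(u_\theta)+4\pi.
\end{equation}

Suppose now that every harmonic map inducing $\sigma$ has image in a
line.  All of them then have energy at least $\mathcal{E}(u_\theta)$,
so \eqref{eq:strict} and Sacks--Uhlenbeck provide a minimiser in
$\mathcal{C}$.  After a rotation, it is $u_\eta$ for some
$\eta\in\theta+2\Lambda$.  Normal variations of $u_\eta$ are given by
odd functions $s$ on the double cover defined by $\sigma$, and have
second variation
\begin{equation*}
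\int_\Sigma|\d s|^2-s^2|\eta|^2\geq0.
\end{equation*}
Taking $s=\cos\int\theta$ and $s=\sin\int\theta$ and adding, we get
$\|\theta\|\geq\|\eta\|$.  By \eqref{eq:short}, $\eta=\pm\theta$.  But
then $u_\eta$ is congruent under $\mathrm{SO}(3)$, and so homotopic,
to $u_\theta$, which is a contradiction.

Some harmonic map inducing $\sigma$ therefore lies in no line.  Its
lift to the double cover is a non-constant map into $S^2$ which
intertwines an orientation-preserving involution with the antipodal
map, and so has degree zero.  It is thus neither holomorphic nor
anti-holomorphic, that is, it is not conformal.
\end{proof}

A complex line meets $\R P^2$ inside a real line, so this map is full
in $\C P^2$.  We call it $\psi_0$.

\subsection{Growth of the harmonic sequence}

Recall the harmonic sequence \cite{BurWoo86,EelWoo83,Wol88}.  If
$\psi_k$ is harmonic, the images of $\partial\psi_k$ and
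$\bar\partial\psi_k$, when non-zero, extend to line bundles
$\psi_{k+1}$ and $\psi_{k-1}$.  These are again harmonic, and the two
operations are mutually inverse.  Moreover, $A_k=\partial\psi_k$ is a
holomorphic section of $K\otimes\mathrm{Hom}(\psi_k,\psi_{k+1})$,
where $K$ is the canonical bundle.  We extend $A_k$ by zero on
$\psi_k^\perp$ and let $\pi_k$ be orthogonal projection onto $\psi_k$,
so that
\begin{equation}
\label{eq:proj}
\partial\pi_k=A_k-A_{k-1}.
\end{equation}

If $\psi=\psi_k$ in Section~\ref{sec:plane}, then $V_1=\psi_{k-1}$.
The $(1,0)$-components of $\d$ entering or leaving $V_1$ are $a$, $h$
and $c$, so $V_1$ also has Hopf differential \eqref{eq:q}.  Therefore
\begin{equation}
\label{eq:hopf}
q=\trace(A_kA_{k-1})
\end{equation}
is independent of $k$.  For our $\psi_0$, we have $q\not\equiv0$.
Thus $\psi_k$ is defined and non-conformal for all $k\in\Z$.  It is
also full, since the transforms of a map into a line stay in that
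line.  Finally, $\psi_0$ is real, whence
\begin{equation}
\label{eq:real}
\psi_{-k}=\overline{\psi_k},\qquad |A_0|=|A_{-1}|.
\end{equation}

\begin{lemma}
\label{th:growth}
Either $\mathcal{E}(\psi_k)\to\infty$ as $k\to\infty$, or there is a
non-constant holomorphic map from $\Sigma$ to a torus.
\end{lemma}

\begin{proof}
Set $e_k=\int|A_k|^2$, so that $\mathcal{E}(\psi_k)=e_k+e_{k-1}$.  If
$n_k$ is the degree of the line bundle $\psi_k$, then
$e_k-e_{k-1}=-\pi n_k$, while $A_k$ has $R_k=2g-2+n_{k+1}-n_k$ zeros.
It follows that
\begin{equation}
\label{eq:convex}
\mathcal{E}(\psi_{k+1})-2\mathcal{E}(\psi_k)+\mathcal{E}(\psi_{k-1})
=\pi(4g-4-R_k-R_{k-1}).
\end{equation}
On the other hand, \eqref{eq:hopf} gives
\begin{equation}
\label{eq:orders}
\ord_pA_k+\ord_pA_{k-1}\leq\ord_pq
\end{equation}
at each $p\in\Sigma$, and $q$ has $4g-4$ zeros.  So
$\mathcal{E}(\psi_k)$ is a convex function of $k$, and it is even by
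\eqref{eq:real}.  If it does not tend to infinity, it is constant.
Assume this from now on.  Then equality always holds in
\eqref{eq:orders} and, using \eqref{eq:real} again,
$\ord_pA_k=\half\ord_pq$ for all $k$ and $p$.

The zeros of $q$ thus have even order and, on a disc about any $p$, we
can write $q=\d w^2$ with $w=z^s$.  We claim that $\psi_0$ is a real
analytic function of $w$ near $p$.  Write $A_k=B_k\,\d w$, so that
each $B_k$ is smooth and nowhere zero on the whole disc.  Let
$\mathcal{A}$ be the algebra of smooth functions generated by the
matrix entries of all the $\pi_k$ and $B_k$.  On the punctured disc,
set $\delta=\partial/\partial w$ and $\nu_k=\delta\log|B_k|^2$.  Since
$B_k=\pi_{k+1}B_k\pi_k$ is a holomorphic section of a Hermitian line
bundle, we have, along with \eqref{eq:proj},
\begin{equation*}
\delta\pi_k=B_k-B_{k-1},\qquad
\delta B_k=(\delta\pi_{k+1})B_k+B_k(\delta\pi_k)+\nu_kB_k.
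\end{equation*}
Differentiating $\trace(B_kB_{k-1})=1$ now shows that
$\nu_k+\nu_{k-1}\in\mathcal{A}$.  But $\nu_0=\nu_{-1}$ by
\eqref{eq:real}, so every $\nu_k$ lies in $\mathcal{A}$ and therefore
$\delta\mathcal{A}\subset\mathcal{A}$.

For $f\in\mathcal{A}$, we have $f_z=sz^{s-1}\delta f$.  If the Taylor
series of $f$ contains $z^t\bar z^l$ with $t>0$, then $t\geq s$ and
that of $\delta f$ contains $z^{t-s}\bar z^l$.  By induction, $s$
divides $t$.  The matrix $\pi_0$ is Hermitian, so its Taylor series
involves only $z^s$ and $\bar z^s$.  Harmonic maps are real analytic
and the claim follows.

On the universal cover of $\Sigma$, we have $q=\d w^2$ for a global
holomorphic function $w$.  The singular flat metric $|q|$ is complete,
so every ray in $\C$ issuing from the image of a base point lifts
under $w$.  By the claim, the germ of $\psi_0$, as a function of $w$,
continues analytically along each of these rays.  We obtain a harmonic
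map $\Psi:\C\to\R P^2$, with Hopf differential $\d w^2$, such that
$\psi_0=\Psi\circ w$.

Deck transformations act on $w$ by maps $w\mapsto\pm w+w_0$ which
preserve $\Psi$.  The minus sign cannot occur, for $\d\Psi$ would
vanish at the fixed point.  Moreover, the closed group $\Gamma$ of
translations preserving $\Psi$ is discrete: otherwise it contains a
line, and $\Psi$ has image in a geodesic.  Thus $w$ descends to a
non-constant holomorphic map $\Sigma\to\C/\Gamma$, and $\C/\Gamma$ is
compact because $\Sigma$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In the first case of Lemma~\ref{th:growth}, the integrals
$e_k=\int|\partial\psi_k|^2$ are unbounded and we are done.

In the second, it suffices to treat a torus $\C/\Gamma$ and pull back.
Here we use the well-known homogeneous maps.  Choose $p_0,p_1,p_2$
with $\langle p_l,\Gamma\rangle\subset2\pi\Z$ which form an acute
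triangle that is not equilateral.  Its circumradius $R$ can be taken
as large as we please, and its circumcentre is $p=\sum r_l^2p_l$ with
$r_l>0$ and $\sum r_l^2=1$.  Set $\xi_l=p_l-p\in\C$ and
\begin{equation*}
f(w)=\bigl(r_le^{i\langle\xi_l,w\rangle}\bigr)_{l=0,1,2}.
\end{equation*}
Then $f$ is a horizontal map into $S^5$ with $\Delta f=-R^2f$.  So
$\psi=[f]$ is harmonic.  It is full, it descends to $\C/\Gamma$ and it
has $\int|\partial\psi|^2=\tfrac14R^2\,\mathrm{Area}(\C/\Gamma)$.
Were it conformal, we should have $\sum r_l^2\xi_l^2=0$ as well as
$\sum r_l^2\xi_l=0$.  The matrix
$\bigl(r_l(\xi_l/R)^t\bigr)_{0\leq l,t\leq2}$ would then be unitary,
forcing $r_l^2=\tfrac13$ and the triangle to be equilateral.
\end{proof}

\subsection{Immersions}

The surfaces just constructed on a torus are homogeneous and so
unbranched.  In higher genus, we can avoid branch points by passing to
a cover.

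\begin{thm}
\label{th:immersed}
Every compact Riemann surface of positive genus has a finite
unramified cover with a conformal immersion into $\C P^2$ which has
holomorphic mean curvature and is neither minimal nor twistor
holomorphic.
\end{thm}

\begin{proof}
Having dealt with tori, we may assume, after a first cover, that
$g\geq3$.  There is then a flat line bundle $L$ of order $3$ for which
$KL$ has no base point.  Indeed, by Riemann--Roch, a base point $p$
forces $L=\mathcal{O}(p-p')$ with $p'\neq p$.  Then $3p\sim3p'$, so
that $p$ and $p'$ are Weierstrass points.  This accounts for at most
$(g^3-g)^2<3^{2g}-1$ bundles.

We can therefore choose non-zero $\eta_1\in H^0(KL)$ and
$\eta_2\in H^0(KL^{-1})$ without common zeros.  The locally defined
meromorphic function $\eta_1/\eta_2$ is non-constant and has finitely
many critical points on $\Sigma$.  After rescaling $\eta_1$, we have:
\begin{equation}
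\label{eq:generic}
\text{$|\eta_1|^2-|\eta_2|^2$ and the Wronskian of $\eta_1,\eta_2$
have no common zero.}
\end{equation}
This is an open condition on the class of $\eta_1+\bar\eta_2$ in
$H^1(\Sigma;L)$.  With $\zeta=e^{2\pi i/3}$, we may thus suppose that
the class is defined over $\Q(\zeta)$.  It then has a harmonic
primitive $f$ on the universal cover with
\begin{equation*}
f\circ\gamma=\zeta^{n_\gamma}f+t_\gamma,\qquad t_\gamma\in\Q(\zeta),
\end{equation*}
for $\gamma\in\pi_1\Sigma$.

Let $v_l=(1,\zeta^l,\zeta^{2l})/\sqrt3$, for $l=0,1,2$, and let $P$ be
the cyclic permutation matrix with $Pv_l=\zeta^lv_l$.  For $t\in\C$,
set $X(t)=2\re\diag(t,\zeta t,\zeta^2t)$.  Then
$PX(t)P^{-1}=X(\zeta t)$ and $X(t)v_0=tv_1+\bar tv_2$.  We get
representations
\begin{equation*}
\varrho_\epsilon(\gamma)=e^{i\epsilon X(t_\gamma)}P^{n_\gamma}
\in\mathrm{SU}(3),
\end{equation*}
which have finite image when $\epsilon\in2\pi\Q$.  For any section $s$
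of the flat bundle with fibre $v_0^\perp$ and monodromy
$P^{n_\gamma}$, the map
\begin{equation*}
\psi=\bigl[e^{i\epsilon X(f)}(v_0+s)\bigr]
\end{equation*}
is $\varrho_\epsilon$-equivariant.

Translate the tension field of $\psi$ by $e^{-i\epsilon X(f)}$ and
read it in the affine chart at $[v_0]$.  This gives a smooth map
$\R\times C^{3,\alpha}\to C^{1,\alpha}$ of $(\epsilon,s)$ which
vanishes at the origin.  There, its $\epsilon$-derivative vanishes
because $f$ is harmonic.  Its $s$-derivative is the Laplacian of
$L\oplus L^{-1}$, which is invertible.  The implicit function theorem
now yields equivariant harmonic maps which, in the basis $v_l$ and in
$C^3$ on a compact fundamental domain, satisfy
\begin{equation*}
\psi_\epsilon=[1:i\epsilon f:i\epsilon\bar f]+O(\epsilon^2).
\end{equation*}

To leading order, $\partial\psi_\epsilon=i\epsilon(\eta_1,\eta_2)$ and
$\bar\partial\psi_\epsilon=i\epsilon(\bar\eta_2,\bar\eta_1)$, and the
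latter is nowhere zero by \eqref{eq:generic}.  So $q/\epsilon^2$ tends
to a non-zero multiple of $\eta_1\eta_2$, and $\psi_\epsilon$ is not
conformal for small $\epsilon>0$.  The maps $\phi_\epsilon$ of
Theorem~\ref{th:plane} converge in $C^1$ to $[0:\eta_1:-\eta_2]$,
which is an immersion wherever the Wronskian is non-zero.  On the
other hand, $b$ is the component of $\partial\psi_\epsilon$ orthogonal
to $\bar\partial\psi_\epsilon$, so that, uniformly,
\begin{equation*}
\frac{|b|}{\epsilon}\to
\frac{\bigl||\eta_1|^2-|\eta_2|^2\bigr|}{\sqrt{|\eta_1|^2+|\eta_2|^2}}.
\end{equation*}
By \eqref{eq:generic} and compactness, $\d\phi_\epsilon$ is nowhere
zero for small $\epsilon>0$.  Take such an $\epsilon$ in $2\pi\Q$ and
descend to the cover defined by $\ker\varrho_\epsilon$.
\end{proof}

\section{Prospects}

We do not know whether the cover in Theorem~\ref{th:immersed} can be
dispensed with.  Nor do we obtain existence in $S^4$, or for
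Hamiltonian stationary surfaces: Theorem~\ref{th:general} applies to
these, but the Gauss map is no longer arbitrary.  We close with three
directions in which the method does extend.

\subsection{Higher codimension}

In $\C P^n$, keep $V_2=0$ and $\phi,\psi$ of rank one.  By
Theorem~\ref{th:unitons}, we may take for $\phi$ any holomorphic line
subbundle of $\psi^\perp$ killed by $\Phi$, and there are now many.
For example, let $\phi$ be a surface from Theorem~\ref{th:main} and
view its Gauss map in $\C P^6$, so that $\Phi$ kills
$\phi\oplus\C^4$.  A line bundle $N$ of large degree has four sections
which embed $\Sigma$ in $\C P^3$.  Together with a non-zero
holomorphic section of $N\otimes\phi$, they realise $N^{-1}$ as a
subbundle of $\phi\oplus\C^4$.  So every compact Riemann surface of
positive genus \emph{embeds} conformally in $\C P^6$ with a vertically
harmonic twistor lift for which $q\not\equiv0$.

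\subsection{Higher dimension}

The identity \eqref{eq:gauge} makes no use of the dimension of
$\Sigma$.  On a complex manifold, flatness of its right side says that
$E$ is pluriharmonic \cite{OhnVal90}.  Thus the vertically
pluriharmonic twistor lifts of \cite[\S6]{BurKhe09} are, for the
unitary group, pluriharmonic maps equipped with a uniton.

\subsection{Other signatures}

Give $\C^3$ a Hermitian form of signature $(2,1)$, with $\phi$ and
$V_1$ positive and $\psi$ negative.  Then $\phi$ takes values in a
complex space-form of neutral signature and $\psi$ in the complex
hyperbolic plane, while the correspondence between solutions and
non-holomorphic harmonic maps goes through as before.  Let $\Sigma$ be
compact and $\varrho:\pi_1\Sigma\to\mathrm{PU}(2,1)$ irreducible.  By
Corlette's theorem \cite{Cor88}, there is a unique
$\varrho$-equivariant harmonic $\psi$.  It is non-constant and so can
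be holomorphic only if the Toledo invariant of $\varrho$ is positive.
Thus, for each irreducible $\varrho$ with non-positive Toledo
invariant and each conformal structure, this second elliptic system
has exactly one equivariant solution.

\begin{thebibliography}{99}

\bibitem{Boh10} C.~Bohle, \emph{Constrained Willmore tori in the
4-sphere}, J. Differential Geom. \textbf{86} (2010), 71--131.

\bibitem{BreCor83} H.~Brezis and J.-M. Coron, \emph{Large solutions
for harmonic maps in two dimensions}, Comm. Math. Phys. \textbf{92}
(1983), 203--215.

\bibitem{BurFerPed93} F.~E. Burstall, D.~Ferus, F.~Pedit, and
U.~Pinkall, \emph{Harmonic tori in symmetric spaces and commuting
Hamiltonian systems on loop algebras}, Ann. of Math. \textbf{138}
(1993), 173--212.

\bibitem{BurKhe09} F.~E. Burstall and I.~Khemar, \emph{Twistors,
4-symmetric spaces and integrable systems}, Math. Ann. \textbf{344}
(2009), 451--461; arXiv:0804.4235.

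\bibitem{BurWoo86} F.~E. Burstall and J.~C. Wood, \emph{The
construction of harmonic maps into complex Grassmannians}, J.
Differential Geom. \textbf{23} (1986), 255--297.

\bibitem{CasUrb97} I.~Castro and F.~Urbano, \emph{On twistor harmonic
surfaces in the complex projective plane}, Math. Proc. Cambridge
Philos. Soc. \textbf{122} (1997), 115--129.

\bibitem{Cor88} K.~Corlette, \emph{Flat $G$-bundles with canonical
metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem{EelWoo83} J.~Eells and J.~C. Wood, \emph{Harmonic maps from
surfaces to complex projective spaces}, Adv. Math. \textbf{49} (1983),
217--263.

\bibitem{HarWin53} P.~Hartman and A.~Wintner, \emph{On the local
behavior of solutions of non-parabolic partial differential
equations}, Amer. J. Math. \textbf{75} (1953), 449--476.

\bibitem{Has07} K.~Hasegawa, \emph{On surfaces whose twistor lifts are
harmonic sections}, J. Geom. Phys. \textbf{57} (2007), 1549--1566.

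\bibitem{HelRom02} F.~H\'elein and P.~Romon, \emph{Hamiltonian
stationary Lagrangian surfaces in $\C^2$}, Comm. Anal. Geom.
\textbf{10} (2002), 79--126.

\bibitem{HelPedOuy26} S.~Heller, F.~Pedit, and C.~Ouyang,
\emph{Embedded special Legendrian surfaces in $\mathbb{S}^5$},
arXiv:2604.21521.

\bibitem{Jos84} J.~Jost, \emph{The Dirichlet problem for harmonic maps
from a surface with boundary onto a 2-sphere with nonconstant boundary
values}, J. Differential Geom. \textbf{19} (1984), 393--401.

\bibitem{Kac90} V.~G. Kac, \emph{Infinite-dimensional Lie algebras},
third ed., Cambridge University Press, 1990.

\bibitem{Khe12} I.~Khemar, \emph{Elliptic integrable systems: a
comprehensive geometric interpretation}, Mem. Amer. Math. Soc.
\textbf{219} (2012), no.~1031.

\bibitem{McI95} I.~McIntosh, \emph{A construction of all non-isotropic
harmonic tori in complex projective space}, Internat. J. Math.
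\textbf{6} (1995), 831--879.

\bibitem{MonUrb02} S.~Montiel and F.~Urbano, \emph{A Willmore
functional for compact surfaces in the complex projective plane}, J.
Reine Angew. Math. \textbf{546} (2002), 139--154.

\bibitem{OhnVal90} Y.~Ohnita and G.~Valli, \emph{Pluriharmonic maps
into compact Lie groups and factorization into unitons}, Proc. London
Math. Soc. \textbf{61} (1990), 546--570.

\bibitem{PolVla19} K.~Polymerakis and T.~Vlachos, \emph{On the moduli
space of isometric surfaces with the same mean curvature in
4-dimensional space forms}, arXiv:1610.07291.

\bibitem{SacUhl81} J.~Sacks and K.~Uhlenbeck, \emph{The existence of
minimal immersions of 2-spheres}, Ann. of Math. \textbf{113} (1981),
1--24.

\bibitem{Ste51} N.~Steenrod, \emph{The topology of fibre bundles},
Princeton University Press, 1951.

\bibitem{SveWoo14} M.~Svensson and J.~C. Wood, \emph{New constructions
of twistor lifts for harmonic maps}, Manuscripta Math. \textbf{144}
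(2014), 457--502.

\bibitem{Ter08} C.-L. Terng, \emph{Geometries and symmetries of
soliton equations and integrable elliptic equations}, Adv. Stud. Pure
Math. \textbf{51} (2008), 401--488.

\bibitem{Uhl89} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups
(classical solutions of the chiral model)}, J. Differential Geom.
\textbf{30} (1989), 1--50.

\bibitem{Wol88} J.~G. Wolfson, \emph{Harmonic sequences and harmonic
maps of surfaces into complex Grassmann manifolds}, J. Differential
Geom. \textbf{27} (1988), 161--178.

\end{thebibliography}
\end{document}
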